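# Universal quantum gates without equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact equality of quantum circuits is hard to decide for the usual universal gate sets [13, 21], and it has been suggested that a complete set of gate relations cannot have an efficient normal form [2]. Is this the price of universality? We show that it is not. In every dimension $d\ge3$, any finite family of at least two two-qudit gates is arbitrarily close to a universal gate set over $\mathbb Q(i\sqrt[4]{2})$ that satisfies no equation, on any number of wires, beyond those valid for all invertible gates. For these gates and their inverses, exact equivalence, circuit minimisation and optimal exact synthesis take polynomial time. We also derive a universal gate set for which exact synthesis with ancillas is undecidable. For qubits, we prove the absence of equations only for circuits without inverse gates.

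&nbsp;

A finite set of quantum gates is universal when its circuits approximate every unitary. From the point of view of approximation, all such sets are interchangeable. Their *exact* behaviour, which is what rewriting and verification rely on, depends on the equations that the gates satisfy.

Two equations always hold: a gate cancels with its inverse, and gates on disjoint wires commute. The usual gate sets satisfy many more, and these are hard to control. Complete equational theories are known for continuous families of gates [3, 6]. But testing whether a circuit is exactly the identity on a given subspace is co-NQP-hard [21], and so is exact optimisation for every gate set that implements the Hadamard and Toffoli gates [13]. Alagic, Jeffery and Jordan [2] obtained efficient normal forms for a universal gate set by using only some of its relations, and expected this to be impossible with a complete set of relations.

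On a single wire the picture is much better. There are universal one-qubit gate sets that generate free groups [19], and an optimal circuit can be read off from the denominators of its matrix [14, 19]. On several wires, exact synthesis is possible for Clifford+$T$ [9] and is still an active subject [15]. We know of no earlier universal gate set with a polynomial-time optimal algorithm on every number of wires.

In this article we construct universal two-qudit gates whose *only* equations are the two above. The same finitely many matrices work for every number of wires. Their equational theory is complete and has a polynomial-time normal form, and a single matrix entry guides the search for an optimal circuit.

The result is also a completeness theorem in bounded dimension. Selinger [20] proved that finite dimensional Hilbert spaces separate all string diagrams, using a dimension that grows with the diagram, and asked whether a fixed dimension is enough. We do not settle that question for diagrams with loops. We show that dimension three is enough for reversible circuits whose boxes act on at least two wires.

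Three known ideas enter the proof. As in the work of Tits [22], we use a field embedding under which the gates and their inverses are nearly of rank one. Agol [1] used Galois conjugation to embed right-angled Artin groups in compact groups, but there the generators are not local gates and the matrices depend on the group. To obtain bounds that are uniform in the number of wires, we use the polymer method [7, 11, 16]. Finally, synthesis proceeds by lowering a height, as in [14].

Section 1 describes circuits as words in a group. Section 2 introduces rank-one gates and shows that their circuits do not vanish, even after a perturbation. Section 3 turns them into unitary gates and draws the consequences. The longer proofs are in the appendix.

## 1 Circuits as words

We fix a dimension $d\geq 2$ and a number $m$ of gates. The *labels* are $1,\dots,m$ and their formal inverses $\bar1,\dots,\bar m$, with $\bar{\bar s}=s$.

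**Definition 1 (circuit).** A **letter** on $n$ wires is a symbol $s_{ij}$, where $s$ is a label and $i\ne j$ are wires. The **structural equations** are
$$s_{ij}\,\bar s_{ij}=1,\qquad\qquad s_{ij}\,t_{kl}=t_{kl}\,s_{ij}\quad\text{if }\{i,j\}\cap\{k,l\}=\emptyset .$$
They define a group $G_n$. A **circuit** is a pair $(w,\pi)$, where $w$ is a word in the letters and $\pi$ is a permutation of the wires. Its size is the length $|w|$.

Words act from right to left, like matrices. A diagram made of gates and swaps takes this form once its swaps are pushed to the input. Thus circuits modulo the structural equations form the group $G_n\rtimes S_n$.

**Definition 2 (reduced word).** A word is **reduced** if it has no pair of letters $s_{ij}$ and $\bar s_{ij}$ such that all the letters between them avoid the wires $i$ and $j$.

Deleting such pairs reduces any word in polynomial time. Since $G_n$ is a right-angled Artin group, we have the following normal form theorem.

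**Fact 3 ([10], see also [5]).** *Two reduced words for the same element of $G_n$ differ only by commutations. In particular, reduced words have minimal length.*

**Definition 4 (gate set).** A **gate set** is a tuple $(U_1,\dots,U_m)$ of invertible matrices on $\mathbb C^d\otimes\mathbb C^d$. We put $U_{\bar r}=U_r^{-1}$. Letting $s_{ij}$ act as $U_s$ on the wires $(i,j)$ gives a matrix $[\![w]\!]$ for each word $w$. The circuit $(w,\pi)$ has matrix $[\![w]\!]P_\pi$, where $P_\pi$ permutes the tensor factors. The gate set is

- **free** if $G_n\rtimes S_n\to PGL_{d^n}(\mathbb C)$ is injective for every $n$;
- **universal** if it is unitary and the matrices $[\![w]\!]$ are dense in $PU(d^n)$ for every $n\ge2$.

So over a free gate set, two circuits that agree up to a phase are related by the structural equations.

**Definition 5 (admissible pair).** Two strings $x,y\in\{0,\dots,d-1\}^n$ are **admissible** for $w$ if $x_i=y_i$ on every wire that $w$ does not touch.

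The amplitude $\langle y|[\![w]\!]|x\rangle$ of an inadmissible pair is always zero. We will find gates for which, when $w$ is reduced, no other amplitude vanishes.

## 2 Ideal gates

***In this section $d\ge3$ and all matrices are real.*** Unitarity returns in Section 3.

### 2.1 Half a gate

A gate of rank one has two independent halves: a covector that absorbs its inputs and a vector that produces its outputs. We identify a $d\times d$ matrix $A$ with the vector $|A\rangle=\sum A_{ab}|ab\rangle$.

Let $u_0,\dots,u_{d-1}$ be an orthonormal basis of $\mathbb R^d$, to be chosen in Lemma 9. Let $\Pi$ be the orthogonal projection on $u_0$. Let $R(\theta)$ act as the rotation by $\theta$ on the plane spanned by $u_1,u_2$, and as zero on its orthogonal complement. We put $\gamma=1/\sqrt2$, and we fix $2m$ distinct angles $\theta_s\in(0,\pi/2)$, one for each label.

**Definition 6 (ideal gate).** The **ideal gate** with label $s$ is $I_s=|A_s\rangle\langle B_s|$, where
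$$A_s=\Pi+\gamma R(\theta_s),\qquad B_s=\Pi-\gamma R(\theta_{\bar s}).$$

If both outputs of $I_s$ enter $I_t$, in the same order or crossed, we get one of the scalars
$$\operatorname{tr}(B_t^{T}A_s)=1-\cos(\theta_s-\theta_{\bar t}),\qquad \operatorname{tr}(B_tA_s)=1-\cos(\theta_s+\theta_{\bar t}).\tag{1}$$
The first vanishes exactly when $t=\bar s$. The second never vanishes.

### 2.2 One strand

A circuit of ideal gates falls apart into one-dimensional pieces.

**Definition 7 (strand).** Let $w$ be a word on $n$ wires. The graph $\Gamma(w)$ has two vertices for each letter of $w$, called its entry and exit **halves**. It also has two vertices for each wire, called its input and output **ends**. Its edges are the segments into which the letters cut the wires. The two halves of a letter are not joined.

Halves have degree two and ends have degree one, so the components of $\Gamma(w)$ are cycles and paths. We call them **strands**. The length $|K|$ of a strand $K$ is its number of halves.

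Suppose that $\langle u_0|a\rangle\ne0$ for every computational basis vector $|a\rangle$, and put $\tilde a=|a\rangle/\langle u_0|a\rangle$. Given $x$ and $y$, we place $\tilde x_i$ and $\tilde y_i$ on the input and output ends of wire $i$. We place $B_s$ and $A_s$ on the entry and exit halves of each letter with label $s$. Contracting along a strand $K$ gives its **value** $z_K$.

**Example 8 (rings).** Apply $\bar s$ to the pairs $(1,2),(3,4),\dots,(2k-1,2k)$, and then $s$ to the pairs $(3,2),(5,4),\dots,(1,2k)$. Call this word $w_k$. Between its two layers lies a cycle of length $2k$, with value $1+2(-1/2)^k$. The value is zero only for $k=1$, which is also the only case where $w_k$ is not reduced.

The same holds for all words.

**Lemma 9.** *The basis $(u_j)$ can be chosen so that $\langle u_0|a\rangle\neq0$ for all $a$ and so that, for some constant $C_0\geq1$, the following holds. For every $n$, every reduced word $w$, every admissible pair $x,y$ and every strand $K$,*
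$$C_0^{-1}\le|z_K|\le C_0,\qquad |z_K^{-1}-1|\le C_0\,\gamma^{|K|}.$$

The proof is in Appendix A.1. We fix such a basis from now on.

### 2.3 Many strands

Ideal gates are not invertible, but they are limits of rescaled invertible gates.

**Definition 10 (close gate set).** Let $\Lambda,\varepsilon>0$. A real gate set is **$(\Lambda,\varepsilon)$-close** if, for each of the $2m$ labels $s$, all the entries of $E_s=U_s/\Lambda-I_s$ have modulus less than $\varepsilon$.

This is an open condition on $GL_{d^2}(\mathbb R)^m$.

**Example 11 (existence).** Let $\kappa=1-\cos(\theta_r-\theta_{\bar r})>0$. By (1), the matrices $P=I_r/\kappa$ and $Q=I_{\bar r}/\kappa$ are idempotent and $PQ=QP=0$. With $t=\kappa\Lambda$, put
$$U_r=tP+t^{-1}Q+(1-P-Q),\qquad\text{so that}\qquad U_r^{-1}=t^{-1}P+tQ+(1-P-Q).$$
Then $E_r$ and $E_{\bar r}$ are $O(1/\Lambda)$. Hence for every $\varepsilon$, there are $(\Lambda,\varepsilon)$-close gate sets for all large $\Lambda$.

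The errors $E_s$ couple the strands. Continuity handles any one circuit, but we need a single $\varepsilon$ for all of them. We write $\operatorname{amp}(w)=\langle0^n|[\![w]\!]|0^n\rangle$.

**Proposition 12.** *There are $\varepsilon>0$ and $M\ge1$ such that the following holds for every $\Lambda>0$, every $(\Lambda,\varepsilon)$-close gate set, every $n$ and every reduced word $w$ on $n$ wires.*

1. *$\langle y|[\![w]\!]|x\rangle\ne0$ for every admissible pair $x,y$.*
2. *If $g$ is a letter and $gw$ is reduced, then $\Lambda/M\le|\operatorname{amp}(gw)/\operatorname{amp}(w)|\le\Lambda M$.*

The proof is in Appendix A.2. The influence of an error decays along a strand by a factor $\gamma$ at each half, so the errors form a dilute gas of clusters, whose partition function cannot vanish.

## 3 Free gate sets for qudits and qubits

Close gate sets with large $\Lambda$ are far from unitary. However, the vanishing of an amplitude is invariant under field embeddings, and unitarity is not.

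Let $\xi=i\sqrt[4]{2}$ and $\mathbb F=\mathbb Q(\xi)$. The minimal polynomial of $\xi$ is $X^4-2$, so there is an embedding $\sigma:\mathbb F\to\mathbb R$ with $\sigma(\xi)=\sqrt[4]2$. We apply it to matrices entry by entry.

**Lemma 13.** *The pairs $(U,\sigma U)$, with $U$ unitary over $\mathbb F$, are dense in $U(N)\times GL_N(\mathbb R)$.*

This is a case of weak approximation, proved in Appendix A.3. For a matrix $V$ over $\mathbb F$ on $n$ wires, we define its **height** by
$$h(V)=\big|\sigma\big(\langle0^n|V|0^n\rangle\big)\big| .$$

### 3.1 Free gate sets in dimension at least three

**Theorem 14.** *Let $d\ge3$ and $m\ge2$. Every nonempty open subset of $U(d^2)^m$ contains a gate set with entries in $\mathbb F$ such that:*

1. *its first two gates are already universal;*
2. *it is free;*
3. *for every reduced word $w$, we have $\langle y|[\![w]\!]|x\rangle\ne0$ if and only if $x,y$ is admissible;*
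4. *$h([\![gw]\!])\ge2\,h([\![w]\!])$ whenever $g$ is a letter and $gw$ is reduced.*

The proof is in Appendix A.4. It gives existence, and we do not write down explicit matrices.

A circuit on $n+k$ wires **implements $W$ with ancillas** if there is a phase $\lambda$ such that it sends $\psi\otimes|0^k\rangle$ to $\lambda W\psi\otimes|0^k\rangle$ for all $\psi$. This covers ancillas that are borrowed in an unknown state and then restored.

**Corollary 15.** *Fix a gate set given by Theorem 14. Each of the following tasks takes time polynomial in the size of its input, with the number of wires as part of the input.*

1. *Given a circuit, compute a canonical form that depends only on its matrix up to phase. This form has the fewest gates among all implementations, even those with ancillas.*
2. *Given a circuit and two basis states, decide whether the amplitude between them is zero.*
3. *Given a $d^n\times d^n$ matrix over $\mathbb F$, decide whether it is the matrix of a circuit, and if so find a smallest such circuit.*

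The proof is in Appendix A.5. Here is how these statements relate to earlier work.

- The first task is the reduction to normal form, under a complete set of relations, that [2] expected to be out of reach. The reason given there is the QMA-hardness of the non-identity check [12]. That problem concerns approximate equality, so there is no conflict.
- The hard instances of [13] ask whether a circuit fixes a basis state. For our gates, this holds exactly when the word reduces to the empty word and the permutation fixes the state. So for qudits, universality alone does not imply this hardness, even when all inverses are available.
- The height plays the role of the denominator exponent of [14], but on any number of wires.
- For each nontrivial element of $G_n\rtimes S_n$, the gate sets that send it to a scalar form an analytic subset of the connected manifold $U(d^2)^m$. By Theorem 14 this subset is proper. Hence Haar-almost every gate set is free when $d\geq3$.

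### 3.2 Gates on more wires

Definition 1 extends to boxes of any arity. The structural equations again cancel a box with its inverse and commute boxes on disjoint wires. We obtain the bounded-dimension completeness theorem announced in the introduction.

**Proposition 16.** *Let $d\ge3$, and consider finitely many invertible boxes, each acting on at least two wires. If two circuits are equal under every interpretation of the boxes as unitaries on $d$-dimensional wires, then they are related by the structural equations.*

Freeness also lets us build gate sets that behave as badly as possible.

**Proposition 17.** *For every $d\ge3$ there is a finite universal set of gates over $\mathbb F$, closed under inverses and acting on at most four wires each, for which the following problem is undecidable: given a four-wire unitary over $\mathbb F$, can it be implemented with ancillas?*

We use the theorem of Mihailova [17]: a product of two free groups of rank two has a finitely generated subgroup with undecidable membership problem. On a fixed set of wires, this at once gives undecidable matrix groups. The point here is that universality, free rewiring and unboundedly many ancillas do not remove the undecidability. For Clifford+$T$, in contrast, a ring condition decides the problem [9]. Both propositions are proved in Appendix A.6.

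### 3.3 Qubits

**Discussion 18.** Proposition 12 has no analogue for $d=2$, whatever the ideal gates. Let $c=U_s^{-1}|00\rangle$ and $b=\langle00|U_s$, seen as $2\times2$ matrices, and put $N=cb^T$. The rings of Example 8 satisfy $\operatorname{amp}(w_k)=\operatorname{tr}N^k$, and $\operatorname{tr}N=1$. The Cayley–Hamilton theorem then gives
$$2\operatorname{amp}(w_3)=3\operatorname{amp}(w_2)-1 .$$
So a reduced word with six letters has about the same amplitude as one with four. This contradicts the bounds of Proposition 12 for large $\Lambda$.

The obstruction comes from the inverses. We call a circuit **positive** if it has no barred label.

**Proposition 19.** *Every nonempty open subset of $U(4)^2$ contains a pair of two-qubit gates over $\mathbb Q(i)$ with the following properties. The positive circuits are dense in $PU(2^n)$ for all $n\ge2$. Two positive circuits agree up to a phase only if their permutations are equal and their words differ by commutations.*

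The proof is in Appendix A.7. Exact equivalence is therefore decidable in polynomial time for a universal qubit gate set, although this set is not closed under inverses.

## 4 Future work

The main question left open is whether two-qubit gates can be free together with their inverses. Discussion 18 rules out our estimate, but it does not produce an equation between circuits. One may also ask whether the gates of Theorem 14 can have entries in $\mathbb Q(i)$ or in a cyclotomic field. These fields have no real embedding, so a $p$-adic argument would be needed. Finally, the groups $G_n\rtimes S_n$ also occur as universal virtual braid groups [18]. It would be interesting to know which of their quotients are exactly the equational theory of some gate set.

## A Proofs

### A.1 Proof of Lemma 9

We have $R(\theta)^T=R(-\theta)$, $-R(\theta)=R(\theta+\pi)$ and $\Pi R(\theta)=R(\theta)\Pi=0$. So contracting $\ell\ge1$ consecutive halves of a strand gives a matrix
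$$\Pi+\gamma^\ell R(\theta).\tag{2}$$
For each $\ell$, the angle $\theta$ lies in a finite set that does not depend on the basis. We first show that no value $z_K$ is zero.

*Cycles.* Entry and exit halves alternate along a cycle, so its length $\ell$ is even. Its value is $1+2\gamma^\ell\cos\theta$, which is at least $1/2$ when $\ell\ge4$. When $\ell=2$, both outputs of one letter go directly into another letter, and the value is one of the scalars (1). It can vanish only if the letters are $s_{ij}$ and $\bar s_{ij}$. This is excluded because $w$ is reduced.

*Paths of length zero.* These are the untouched wires. By admissibility, the value is $\|\tilde a\|^2>0$ for some $a$.

*Paths of length $\ell\ge1$.* The value is
$$1+\gamma^\ell\,\tilde b^{\,T}R(\theta)\,\tilde a=\frac{\langle b|OHO^T|a\rangle}{\langle u_0|a\rangle\langle u_0|b\rangle}.$$
Here $O\in SO(d)$ has columns $u_j$, and $H$ is the matrix of (2) in the basis $(u_j)$, which does not depend on $O$. We claim that the numerator is not identically zero as a function of $O$.

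If $a=b$, it equals $1$ when $u_0=|a\rangle$. Suppose that $a\ne b$ and that it vanishes identically. Since $d\ge3$, the group $SO(d)$ is transitive on orthonormal pairs. So $q^THp=0$ for every orthonormal pair $p,q$. Every vector is then an eigenvector of $H$, so $H$ is scalar. This is false, because $H$ has eigenvalues of moduli $1$ and $\gamma^\ell$.

These numerators, together with the functions $\langle u_0|a\rangle$, are countably many nonzero analytic functions on the connected manifold $SO(d)$. We choose $O$ outside all their zero sets.

With this basis, the values of strands of each length lie in a finite set of nonzero numbers, and $z_K=1+O(\gamma^{|K|})$ uniformly. Both bounds follow. ∎

### A.2 Proof of Proposition 12

The constants $C_1,C_2$ below depend only on $d$, the angles and the basis. Fix a reduced word $w$ and an admissible pair $x,y$. Then
$$\langle y|[\![w]\!]|x\rangle=\Lambda^{|w|}\;Z\;\prod_{i=1}^n\langle u_0|x_i\rangle\langle u_0|y_i\rangle,\tag{3}$$
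where $Z$ is the value of the network with gates $I_s+E_s$ and with the vectors $\tilde x_i,\tilde y_i$ on its ends.

**Step 1: expansion.** We expand $Z$ by choosing a set $D$ of letters of $w$, the *defects*. The defects carry $E_s$ and the other letters carry $I_s$. We call the halves of the defects *marked*, and we call a strand *cut* if it has a marked half. An uncut strand $K$ contributes the factor $z_K$.

The marked halves divide the cut strands into *arcs*. An arc has at least one edge, and its interior vertices are unmarked halves. One endpoint is a marked half, and the other is a marked half (possibly the same one) or an end. Let $|\alpha|$ be the number of interior vertices of the arc $\alpha$. The arc carries a matrix $\Pi+N_\alpha$ with
$$\|N_\alpha\|\le\gamma^{|\alpha|}$$
in operator norm. This follows from (2) if $|\alpha|\geq1$. If $|\alpha|=0$, we take $N_\alpha=1-\Pi$.

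We expand again by choosing a set $F$ of arcs that carry $N_\alpha$, while the others carry $\Pi=u_0u_0^T$. An arc carrying $\Pi$ plugs $u_0$ into each leg of a defect that it meets, and gives the factor $u_0^T\tilde a=1$ at an end. Let $W(D,F)$ be the resulting number. It is the contraction of the tensors $E_s$ along the arcs of $F$, with $u_0$ on all their other legs. Then
$$Z=\sum_{D,F}W(D,F)\prod_{K\text{ uncut}}z_K .$$
By Lemma 9 we may divide by the product of all the $z_K$. We write $z_K^{-1}=1+\eta_K$ for each cut strand, and expand a third time:
$$\Xi:=\frac{Z}{\prod_Kz_K}=\sum_{(D,F,\mathcal K)}W(D,F)\prod_{K\in\mathcal K}\eta_K .\tag{4}$$
Here $\mathcal K$ ranges over the sets of cut strands. We call the summand the *weight* of the triple $(D,F,\mathcal K)$.

**Step 2: polymers.** The *support* of a triple is the graph made of its marked halves, the arcs of $F$, the strands of $\mathcal K$, and one extra edge between the two halves of each defect. A *polymer* is a triple whose support is nonempty and connected. We write $\omega(p)$ for the weight of a polymer $p$, and $|p|$ for the number of vertices in its support.

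Taking connected components splits any triple into polymers with vertex-disjoint supports. Conversely, the union of polymers with vertex-disjoint supports is a triple. Indeed, an interior vertex of a chosen arc lies in the support of its polymer, so no other polymer marks it. These two operations are mutually inverse. The weight is multiplicative over components, because every leg that is not on an arc of $F$ receives the fixed vector $u_0$.

For a set $\Omega$ of vertices, let $\Xi_\Omega$ be the sum of $\prod\omega(p)$ over all families of polymers with disjoint supports inside $\Omega$. Then $\Xi_\emptyset=1$, and $\Xi_\Omega=\Xi$ when $\Omega$ is the set of all vertices.

**Step 3: polymers are rare.** Put $\beta=9/10$. We claim that if $\varepsilon$ is small enough, independently of $n,w,x,y$, then for every vertex $v$,
$$\sum_{p\ni v}|\omega(p)|\,\beta^{-|p|}\le\frac1{10}.\tag{5}$$

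Let $p=(D,F,\mathcal K)$ be a polymer with $k\geq1$ defects, and put
$$L=\sum_{\alpha\in F}|\alpha|+\sum_{K\in\mathcal K}|K| .$$
We have $|F|\le4k$ and $|\mathcal K|\le2k$. An arc contains at most one end and a strand at most two, so $|p|\le10k+L$.

The number $W(D,F)$ is a sum of $d^{4k}$ products. Each product consists of $k$ entries of the $E_s$, some entries of $u_0$, and, for each $\alpha\in F$, one entry of $N_\alpha$ or of its contraction with a vector $\tilde a$. With the bound on $\eta_K$ from Lemma 9, this gives $|\omega(p)|\le(C_1\varepsilon)^k\gamma^L$. Since $\gamma<\beta^3$,
$$|\omega(p)|\,\beta^{-|p|}\le(C_2\varepsilon)^k\beta^{2L}.\tag{6}$$

Now suppose that the support of $p$ contains $v$. Consider the arcs that belong to $F$ or lie in a strand of $\mathcal K$. Their total length is at most $L$, and they connect all the defects. The vertex $v$ is marked or lies on one of them. So, along its strand, $v$ is at some distance $r_0\le L+1$ from a marked half. We take the corresponding defect as the root of a spanning tree of the defects, whose edges are among these arcs.

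Let $r_1,\dots,r_{k-1}\ge1$ be the numbers of edges of $\Gamma(w)$ in the arcs of this tree. Then $\sum_{j\ge1}(r_j-1)\le L$, and therefore
$$\beta^{2L}\le\prod_{j=0}^{k-1}\beta^{r_j-1}.$$
The polymer can be recovered from $v$ and the following data:

- the shape of a rooted plane tree with $k$ nodes, with at most $4^k$ choices;
- one of at most two directions from $v$, and the distance $r_0\geq0$;
- for each node other than the root, one of the four legs of its parent and the distance $r_j\geq1$;
- the sets $F$ and $\mathcal K$, with at most $2^{6k}$ choices once $D$ is known.

We have $\sum_{r\ge0}\beta^{r-1}<12$ and $\sum_{r\ge1}\beta^{r-1}=10$. By (6), the left side of (5) is at most
$$\sum_{k\ge1}(C_2\varepsilon)^k\cdot4^k\cdot24\cdot40^{k-1}\cdot2^{6k}.$$
This tends to zero with $\varepsilon$, which proves the claim. We fix $\varepsilon$ so that (5) holds.

**Step 4: no vanishing.** We show by induction on $|\Omega|$ that $\Xi_\Omega\ne0$ and that
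$$\left|\frac{\Xi_\Omega}{\Xi_{\Omega\setminus v}}-1\right|\le\frac1{10}\qquad\text{for all }v\in\Omega.\tag{7}$$
Sorting the families according to the polymer that covers $v$, if there is one, gives
$$\Xi_\Omega=\Xi_{\Omega\setminus v}+\sum_{v\in p\subseteq\Omega}\omega(p)\,\Xi_{\Omega\setminus p}.$$
We remove the vertices of $p$ other than $v$ one at a time. The induction hypothesis gives $|\Xi_{\Omega\setminus p}|\le\beta^{-(|p|-1)}|\Xi_{\Omega\setminus v}|$. Then (5) gives (7), and hence $\Xi_\Omega\neq0$.

In particular $\Xi\ne0$. Together with (3), (4) and Lemma 9, this proves the first assertion.

**Step 5: adding a letter.** Take $x=y=0^n$, and let $gw$ be reduced with $g=s_{ij}$. To obtain $\Gamma(gw)$ from $\Gamma(w)$, we merge the output ends of the wires $i,j$ into the entry half of $g$. We then add a strand made of the exit half of $g$ and two new ends.

The polymers of $w$ that avoid the two old ends are exactly the polymers of $gw$ that avoid the four new vertices, and their weights agree. Six applications of (7) show that the ratio of the two quantities $\Xi$ has modulus in $[\beta^6,\beta^{-6}]$.

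In the product $\prod_Kz_K$, at most two factors disappear and two appear. By (3), (4) and Lemma 9, the second assertion holds with $M=\beta^{-6}C_0^4$. ∎

### A.3 Proof of Lemma 13

The field $\mathbb F$ contains $\sqrt2=-\xi^2$, and $\sigma(\sqrt2)=-\sqrt2$. So the pairs $(a,\sigma a)$ with $a\in\mathbb Q(\sqrt2)$ are dense in $\mathbb R^2$.

Let $X=Y+\xi Y'$, where $Y$ is antisymmetric and $Y'$ is symmetric, both over $\mathbb Q(\sqrt2)$. Then $X$ is skew-Hermitian, and $\sigma X=\sigma Y+\sqrt[4]2\,\sigma Y'$. Hence the pairs $(X,\sigma X)$ are dense in $\mathfrak u(N)\times M_N(\mathbb R)$.

The Cayley transform $X\mapsto(1-X)(1+X)^{-1}$ is a continuous involution on the set of matrices without eigenvalue $-1$. It commutes with $\sigma$, preserves real matrices, and exchanges the skew-Hermitian and the unitary matrices of this set. It is defined at $X$, and therefore at $\sigma X$. So the closure of the set of pairs $(U,\sigma U)$ contains every pair in $U(N)\times GL_N(\mathbb R)$ without eigenvalue $-1$. Such pairs are dense. ∎

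### A.4 Proof of Theorem 14

We use two published results. In a compact connected semisimple Lie group, the pairs that generate a dense subgroup form a dense open set [8]. The two-qudit unitaries generate $U(d^n)$ for every $n\ge2$ [4, Theorem 5.1]. Applying the first to $PU(d^2)$, we can shrink the given open set to a nonempty open set on which the first two gates are universal.

Take $\varepsilon$ and $M$ from Proposition 12. By Example 11, there is $\Lambda\ge2M$ for which the $(\Lambda,\varepsilon)$-close gate sets form a nonempty open set. By Lemma 13, our open set of unitary gate sets contains a gate set $U$ over $\mathbb F$ such that $\sigma U$ is $(\Lambda,\varepsilon)$-close. Property 1 holds by construction.

The embedding $\sigma$ is injective and sends each amplitude of $U$ to the corresponding amplitude of $\sigma U$. So Proposition 12 gives properties 3 and 4.

For property 2, suppose that $[\![w]\!]P_\pi$ is scalar, with $w$ reduced. Each column of $[\![w]\!]$ then has only one nonzero entry. By property 3, $w$ touches no wire, so it is empty. Then $P_\pi$ is scalar, so $\pi$ is the identity. ∎

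### A.5 Proof of Corollary 15

We first show that ancillas are useless.

**Lemma 20.** *Let the gate set be given by Theorem 14. If $(w,\pi)$ implements a unitary with ancillas and $w$ is reduced, then $w$ touches no ancilla wire and $\pi$ preserves the set of ancilla wires.*

*Proof.* Give the circuit a basis state with its ancillas set to $0$. If $w$ touches an ancilla wire $j$, property 3 gives a nonzero amplitude to an output $y$ with $y_j\ne0$. This is a contradiction. So $P_\pi$ alone leaves $0$ on every ancilla wire, whatever the data. Hence $\pi$ sends no data wire to an ancilla wire. ∎

*Task 1.* We reduce the word. We then take the lexicographically least word that differs from it by commutations, by repeatedly extracting the least letter that can be moved to the front. By freeness and Fact 3, this word and the permutation depend only on the matrix up to phase. Reduction never adds gates, so the result is minimal. By Lemma 20, it remains minimal when ancillas are allowed.

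*Task 2.* We reduce the word, apply the permutation to the input string, and test admissibility.

*Task 3.* Suppose that $V=[\![w]\!]P_\pi$ with $w$ reduced. Since $P_\pi$ fixes $|0^n\rangle$, we have $h(V)=h([\![w]\!])\ge2^{|w|}$. Property 4 has two further consequences.

- If $w$ is nonempty and $g$ is its leftmost letter, then $h([\![g]\!]^{-1}V)<h(V)$.
- If a letter $g$ satisfies $h([\![g]\!]^{-1}V)<h(V)$, then $g^{-1}w$ is not reduced. It therefore reduces to a word shorter than $w$.

The algorithm rejects if $h(V)<1$. Otherwise it repeatedly looks for a letter $g$ that lowers the height and replaces $V$ by $[\![g]\!]^{-1}V$. It stops when there is no such letter, or when the number of steps reaches $\lfloor\log_2h(V)\rfloor$ for the original $V$. It accepts if the remaining matrix is a permutation of the wires.

An accepting run exhibits a circuit for $V$. Conversely, if $V=[\![w]\!]P_\pi$, the two observations show that the run accepts within $|w|$ steps, so its circuit is minimal.

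Each step tries $2mn(n-1)$ letters. Over a common denominator, multiplying by a fixed gate adds $O(1)$ bits to each entry. Comparisons in the fixed real field $\sigma(\mathbb F)$ take polynomial time, and $\log_2h(V)$ is polynomially bounded in the input size. ∎

### A.6 Proofs of Propositions 16 and 17

*Proof of Proposition 16.* Let $G'_n$ be the group of words in the given boxes on $n$ wires, modulo the structural equations. Let $k$ be the largest arity. We take two-wire labels $c^{(2)},\dots,c^{(k)}$, and one more label $\hat\varphi$ for each box $\varphi$. We translate $\varphi$, placed on the wires $(i_1,\dots,i_l)$, into
$$C^{-1}\,\hat\varphi_{i_1i_2}\,C,\qquad\text{where } C=c^{(2)}_{i_1i_2}\cdots c^{(l)}_{i_1i_l}.$$
With the gates of Theorem 14, this is a unitary interpretation of the boxes. By freeness, the two given circuits have the same permutation, and the translations of their words are equal in $G_n$.

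Now split each wire $i$ into $k$ slots $(i,1),\dots,(i,k)$. Send $c^{(r)}_{ij}$ to the transposition of the slots $(i,r)$ and $(j,1)$. Send $\hat\varphi_{ij}$ to the box $\varphi$ on the first $l$ slots of wire $i$. Letters on disjoint wires have commuting images, so this defines a homomorphism $G_n\to G'_{nk}\rtimes S_{nk}$.

This homomorphism sends the translation above to $\varphi$ on the slots $(i_1,1),\dots,(i_l,1)$. So the two original words, placed on the first slots, are equal in $G'_{nk}$. Deleting every letter that involves another slot is a homomorphism $G'_{nk}\to G'_n$. Hence the two words are equal in $G'_n$. ∎

*Proof of Proposition 17.* We apply Theorem 14 with seven labels $1,2,a,b,a',b',c$. Let $\Phi$ be the direct product of the free groups on $\{a,b\}$ and on $\{a',b'\}$. Let $\Delta\le\Phi$ be a finitely generated subgroup with undecidable membership problem [17]. For $\delta=(p,q)\in\Phi$ and four distinct wires $\tau=(i,j,k,l)$, put
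$$T_\tau(\delta)=(c_{ik}c_{jl})^{-1}\;p_{ij}\,q_{kl}\;(c_{ik}c_{jl}),$$
where $p_{ij}$ is the word $p$ placed on the wires $(i,j)$. Each $T_\tau$ is a homomorphism.

Our gates are $U_1$, $U_2$, the matrices $[\![T_{1234}(\delta)]\!]$ for $\delta$ in a finite generating set of $\Delta$, and all their inverses. They are universal. We claim that $[\![T_{1234}(\delta)]\!]$ can be implemented with ancillas if and only if $\delta\in\Delta$. The "if" direction is clear.

Suppose that a circuit over these gates implements it on $N$ wires. Its word $w\in G_N$ is a product of letters with labels $1,2,\bar1,\bar2$ and of elements $T_\tau(\delta')$ with $\delta'\in\Delta$. By Lemma 20 and freeness, $w=T_{1234}(\delta)$ in $G_N$.

We let $G_N$ act on the pairs $(z,\zeta)\in\mathbb Z^2\times\Phi$ as follows.

- $c_{13}$ adds $(1,0)$ to $z$, and $c_{24}$ adds $(0,1)$.
- $a_{12},b_{12},a'_{34},b'_{34}$ multiply $\zeta$ on the left by $a,b,a',b'$ respectively if $z=(1,1)$, and do nothing otherwise.
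- All the other generators act trivially.

Generators on disjoint wires commute, so this is an action.

Consider the points with $z=0$. The word $c_{ik}c_{jl}$ moves them to $z=(1,1)$ only if $\tau$ is $(1,2,3,4)$ or $(2,1,4,3)$. In the second case, $p_{21}q_{43}$ acts trivially. So on these points, $T_\tau(\delta')$ multiplies $\zeta$ by $\delta'$ if $\tau=(1,2,3,4)$, and acts trivially otherwise.

Hence $w$ sends $(0,1_\Phi)$ into $\{0\}\times\Delta$. Since $T_{1234}(\delta)$ sends it to $(0,\delta)$, we get $\delta\in\Delta$. ∎

### A.7 Proof of Proposition 19

Fix an embedding $\rho:\mathbb Q(i)\to\mathbb Q_5$. The rationals are dense in $\mathbb R\times\mathbb Q_5$. We repeat the proof of Lemma 13 with $X=Y+iY'$ and with $Y,Y'$ rational. It shows that the pairs $(U,\rho U)$, with $U$ unitary over $\mathbb Q(i)$, are dense in $U(4)\times GL_4(\mathbb Q_5)$.

Over the field with five elements, let $e$ be the covector $(1\ \ 1)$, and let
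$$a_1=\begin{pmatrix}1&1\\0&4\end{pmatrix},\qquad a_2=\begin{pmatrix}1&2\\0&3\end{pmatrix}.$$
The four matrices $a_1,a_1^T,a_2,a_2^T$ are distinct and invertible, and the entries of each sum to $1$.

As in Appendix A.4, the given open set contains a universal pair over $\mathbb Q(i)$ such that $5\rho(U_r)$ has entries in $\mathbb Z_5$ and
$$5\rho(U_r)\equiv|a_r\rangle\,(e\otimes e)\pmod 5 .$$
A closed submonoid of a compact group is a subgroup, so the positive circuits are already dense.

We call a letter of a positive word $w$ *last* if no letter to its left shares a wire with it. Let $\psi(w)$ be the reduction modulo $5$ of the integral vector $5^{|w|}\rho([\![w]\!])|0^n\rangle$. We claim that $\psi(w)$ is a tensor product with the following factors, each of coordinate sum $1$:

- the vector $|a_r\rangle$ on the wires $(i,j)$, for each last letter $r_{ij}$;
- a one-wire vector on each remaining wire.

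This follows by induction on $|w|$. A new gate contracts its two wires with $e$. Each factor that it meets becomes either the scalar $1$ or a one-wire vector of sum $1$. The gate then creates its own factor $|a_r\rangle$.

Now contract all the wires of $\psi(w)$ except $i,j$ with $e$. We obtain $a_r$ if $r_{ij}$ is last, $a_r^T$ if $r_{ji}$ is last, and a matrix of rank one otherwise. So $\psi(w)$ determines the last letters of $w$.

Suppose that $[\![w]\!]P_\pi=\lambda[\![w']\!]P_{\pi'}$ for positive words $w,w'$. Then $\lambda\in\mathbb Q(i)$. Applying both sides to $|0^n\rangle$ shows that the two integral vectors are proportional. Their reductions $\psi(w)$ and $\psi(w')$ are nonzero, so they are proportional too. They are in fact equal, since both have coordinate sum $1$.

So $w$ and $w'$ have the same last letters. If there is one, we commute it to the left in both words, cancel it, and conclude by induction. If there is none, both words are empty and $\pi=\pi'$. ∎
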